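# A one-page proof of reaction enhancement by chemotaxis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiselev, Nazarov, Ryzhik and Yao proved that a radial population in the plane, starting at distance $L$ from a target that attracts it with strength $\gamma$, consumes half of the target in time $O(L^2/\gamma+\log\gamma)$. We prove this by integrating the equation against one explicit function. The proof uses no comparison principle, auxiliary evolution, Poincaré inequality or Harnack inequality. It gives the bound $16L^2/\gamma$, which is of optimal order, and it removes one hypothesis of the original theorem. Independently, we give a short proof of the weighted Poincaré inequality from the same paper.

## 1. Introduction

Consider on $\mathbb R^2$ the system

$$
\partial_t\rho_1-\Delta\rho_1+\chi\nabla\cdot\big(\rho_1\nabla(-\Delta)^{-1}\rho_2\big)=-\epsilon\rho_1\rho_2,
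\qquad
\partial_t\rho_2=-\epsilon\rho_1\rho_2, \tag{1}
$$

where $\epsilon>0$ and $\chi\ge0$. Let $B_r$ be the disc of radius $r$ about the origin. Throughout, the initial data are radial and as in [7]:

- $\rho_1(\cdot,0)\ge0$ is smooth and rapidly decaying;
- $\rho_2(\cdot,0)=\theta\eta$, where $\theta>0$, $\eta\in C_0^\infty$ and $\mathbf 1_{B_1}\le\eta\le1$.

We work with the smooth, nonnegative, radial solution of (1), for which $\rho_1$ and $\nabla\rho_1$ are bounded on bounded time intervals. Well-posedness is routine, because $0\le\rho_2\le\theta\eta$ bounds the coefficients of the first equation a priori (see [7, §3]).

Put $\gamma=\chi\theta$. The *half-time* is

$$
\tau=\inf\Big\{t:\ \int_{\mathbb R^2}\big(\rho_2(x,0)-\rho_2(x,t)\big)\,dx\ge\frac{\pi\theta}{2}\Big\}.
$$

### Previous results

The following is Theorem 1.1 of Kiselev, Nazarov, Ryzhik and Yao [7]. We use the numbering of the arXiv version of April 2020.

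**Theorem A.** *Let $\eta$ be close to $\mathbf 1_{B_1}$ in $L^1$, and suppose that*

$$
\int_{B_L}\rho_1(x,0)\,dx\ge M_0,\qquad \int_{B_1}\rho_1(x,0)\,dx\ll M_0,\qquad \frac{\chi\gamma}{\epsilon}\ge c>0 .
$$

*There is $B=B(c)$ such that, if $M_0\epsilon/\gamma$, $\gamma$ and $M_0/\theta$ are all at least $B$, then*

$$
\tau\lesssim L^2/\gamma+\log\gamma .
$$

*If instead $\chi=0$ and $\rho_1(\cdot,0)$ is supported in $\{|x|\ge L/2\}$, then $\tau\gtrsim L^2/\log(\epsilon M_0)$.*

In the last assertion, $M_0$ is the total mass of $\rho_1(\cdot,0)$, and $L$ and $\epsilon M_0$ are large; see [7, §2.1].

The difficult part is the upper bound. Its proof in [7] has five components:

1. a mass comparison with a Fokker–Planck equation whose potential is fixed;
2. a new weighted Poincaré inequality;
3. an $L^1$–$L^\infty$ smoothing estimate;
4. a duality argument for convergence to equilibrium;
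5. a "pass-through" argument that relies on the parabolic Harnack inequality.

The simplest earlier route that I know is in [7, §7]. It replaces components 2–4 by a barrier for the dual Fokker–Planck equation, and keeps components 1 and 5. It shows that a quarter of the target reacts in time $O(L^2/\gamma)$. A remark there sketches how to reach one half after an additional time of order one.

Gong and Kiselev [4] follow that route in one dimension. They also assume $\chi\gamma/\epsilon\ge c$, which is needed for the Harnack inequality. An, Kiselev and Yao [1] use Fokker–Planck comparison and dual barriers for a flux-limited model with nonradial data.

### What is new

**Theorem 1.**

**(a)** *Let $\gamma\ge32$ and $L>1$. If*

$$
m:=\int_{1\le|x|\le L}\rho_1(x,0)\,dx\ \ge\ \pi\theta+\frac{10\gamma}{\epsilon}, \tag{2}
$$

*then $\tau\le 16L^2/\gamma$.*

**(b)** *Let $\chi=0$, $L\ge2$ and $\int\eta\le 9\pi/8$. Suppose that $\rho_1(\cdot,0)$ vanishes on $B_{L/2}$ and has total mass $M$, where $\epsilon M\ge e$. Then*

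$$
\tau\ge\frac{L^2}{1024\log(\epsilon M)}.
$$

Theorem 1 contains Theorem A. Indeed, suppose that the initial mass of $\rho_1$ is at least $M_0$ in $B_L$ and at most $M_0/2$ in $B_1$. With $B=32$ we have

$$
\pi\theta+\frac{10\gamma}{\epsilon}\le\frac{\pi+10}{32}\,M_0<\frac{M_0}{2}\le m,
$$

so (a) applies. Thus $B$ is an absolute constant, the hypothesis $\chi\gamma/\epsilon\ge c$ is unnecessary, and the term $\log\gamma$ disappears. Part (a) does not need $\eta$ to be close to $\mathbf 1_{B_1}$ either.

The main contribution is the proof of (a), in Section 2. Part (b) follows from the heat kernel estimate of [7, §2.1], which we write out in Section 3. Section 4 contains complements that are not needed for Theorem 1.

**The idea.** If half of the target survives, then there is a circle with two properties: the time integral of $\rho_1$ on it is $O(1/\epsilon)$, and the inward drift is strong everywhere outside it. The first property allows us to use a test function with a concave corner on that circle. We therefore need information about $\rho_1$ at only one radius, selected by the solution itself. This is why no Harnack inequality is needed.

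The pass-through picture and the use of dual subsolutions come from [7]. The cumulative mass as a function of $|x|^2$ goes back to Jäger and Luckhaus [5]. The outer part of our test function is a truncated second moment, a standard device for Keller–Segel equations; compare [6]. The corner term is the analytic counterpart of the local time in Tanaka's formula.

## 2. Proof of Theorem 1(a)

Put $z=|x|^2$, so that $dx=\pi\,dz$ in radial integrals. Write

$$
u(z,t)=\rho_1(x,t),\qquad v(z,t)=\rho_2(x,t),\qquad A(z,t)=\chi\int_0^z v(y,t)\,dy .
$$

By the divergence theorem, $\chi\nabla(-\Delta)^{-1}\rho_2=-Ax/(2|x|^2)$. Hence (1) becomes

$$
u_t=(4zu_z+Au)_z-\epsilon uv,\qquad
v(z,t)=v(z,0)\exp\Big(-\epsilon\int_0^t u(z,s)\,ds\Big). \tag{3}
$$

In particular, $v\le\theta$ and $v$ is nonincreasing in $t$.

Let $T=16L^2/\gamma$, and suppose for contradiction that $\tau>T$. Then

$$
\int_0^T\!\!\int_0^\infty\epsilon uv\,dz\,dt=\int_0^\infty\big(v(z,0)-v(z,T)\big)\,dz<\frac\theta2 . \tag{4}
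$$

### Step 1. The circle

Since $v(\cdot,0)=\theta$ on $[0,1]$, inequality (4) gives $\int_0^1v(z,T)\,dz>\theta/2$. Let $a$ be the largest point of $[0,1]$ at which $v(a,T)\ge\theta/4$. Then $\int_a^1v(z,T)\,dz\le\theta/4$, and so

$$
\int_0^a v(z,T)\,dz\ge\frac\theta4 .
$$

Because $v\le\theta$ and $v$ is nonincreasing in time, it follows that for $0\le t\le T$,

$$
a\ge\frac14,\qquad A\le\gamma z\ \text{ for all }z,\qquad A\ge\frac\gamma4\ \text{ for }z\ge a. \tag{5}
$$

The formula for $v$ in (3), evaluated at $(a,T)$, gives

$$
\int_0^T u(a,t)\,dt\le\frac{\log4}{\epsilon}. \tag{6}
$$

### Step 2. The test function

Let $R(t)=2L^2-\gamma t/8$. Since $R(T)=0$, there is $t_*\in(0,T)$ with $R(t_*)=a$. For $0\le t\le t_*$ define

$$
\varphi(z,t)=
\begin{cases}
\big(R(t)\,e^{\gamma(z-a)/4}-a\big)_+, & 0\le z\le a,\\[3pt]
\big(R(t)-z\big)_+, & z\ge a.
\end{cases}
$$

This function is Lipschitz, and

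$$
0\le\varphi\le2L^2,\qquad \varphi(\cdot,t_*)=0,\qquad \varphi(z,0)\ge L^2\ \text{ for }1\le z\le L^2. \tag{7}
$$

For $t<t_*$, the support of $\varphi(\cdot,t)$ is an interval $[b,R]$, where $0\le b=b(t)<a<R$.

Set

$$
D\varphi=\varphi_t+4z\varphi_{zz}+(4-A)\varphi_z .
$$

We claim that $D\varphi\ge0$ on both smooth pieces. On $(a,R)$, by (5) and $\gamma\ge32$,

$$
D\varphi=-\frac\gamma8-4+A\ge\frac\gamma8-4\ge0 .
$$

On $(b,a)$, by (5) and $R\ge a\ge1/4$,

$$
D\varphi=\gamma e^{\gamma(z-a)/4}\Big(R-\frac18+\frac R4(\gamma z-A)\Big)\ge0 .
$$

### Step 3. Integration by parts

Let $Y(t)=\int_0^\infty\varphi u\,dz$, a Lipschitz function of $t$. The flux $4zu_z+Au$ vanishes at $z=0$, since $4zu_z=2x\cdot\nabla\rho_1$ and $A(0,t)=0$. So (3) gives, for almost every $t\in(0,t_*)$,

$$
Y'=\int_b^R\big(\varphi_tu-4z\varphi_zu_z-A\varphi_zu-\epsilon\varphi uv\big)\,dz .
$$

Integrate the second term by parts on $(b,a)$ and on $(a,R)$. Since $\varphi_z(a^-,t)=\gamma R/4$ and $\varphi_z=-1$ on $(a,R)$, we obtain

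$$
\begin{aligned}
Y'={}&\int_b^R u\,D\varphi\,dz+4b\,\varphi_z(b^+,t)\,u(b,t)+4R\,u(R,t)\\
&-a(\gamma R+4)\,u(a,t)-\int_b^R\epsilon\varphi uv\,dz .
\end{aligned}
$$

The three terms on the first line are nonnegative. Moreover,

$$
a(\gamma R+4)\le2\gamma L^2+4\le\tfrac{17}{8}\gamma L^2 .
$$

Therefore

$$
-Y'(t)\le\frac{17}{8}\gamma L^2\,u(a,t)+2L^2\int_0^\infty\epsilon uv\,dz .
$$

By (7), $Y(t_*)=0$ and $Y(0)\ge L^2m/\pi$. Integrating over $[0,t_*]$ and using (4) and (6), we find

$$
\frac{L^2m}{\pi}\le\frac{17}{8}\gamma L^2\,\frac{\log4}{\epsilon}+L^2\theta .
$$

Since $\frac{17}{8}\pi\log4<10$, this contradicts (2). ∎

## 3. Proof of Theorem 1(b)

We may assume $\tau<\infty$. Put $s=L^2/(1024\tau)$.

Since $\chi=0$, Duhamel's formula gives $\rho_1(\cdot,t)\le e^{t\Delta}\rho_1(\cdot,0)$. If $|x|\le7/8$ and $|y|\ge L/2$, then $|x-y|\ge L/16$, because $L\ge2$. Hence, for $x\in B_{7/8}$,

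$$
\int_0^\tau\rho_1(x,t)\,dt
\le\int_0^\tau\frac{M}{4\pi t}\,e^{-L^2/(1024t)}\,dt
=\frac{M}{4\pi}\int_s^\infty\frac{e^{-\sigma}}{\sigma}\,d\sigma
\le\frac{M}{4\pi se^{s}} .
$$

The initial mass of $\rho_2$ outside $B_{7/8}$ is at most $(\frac98-\frac{49}{64})\pi\theta=\frac{23}{64}\pi\theta$. So a mass of at least $\frac9{64}\pi\theta$ has reacted inside $B_{7/8}$ by time $\tau$. As $\rho_2\le\theta$,

$$
\frac{9\pi\theta}{64}\le\int_0^\tau\!\!\int_{B_{7/8}}\epsilon\rho_1\rho_2\,dx\,dt
\le\frac{49\pi}{64}\cdot\frac{\epsilon\theta M}{4\pi se^s}.
$$

Thus $se^s\le\epsilon M$, and so $s\le\max\{1,\log(\epsilon M)\}=\log(\epsilon M)$. ∎

This completes the proof of Theorem 1, and hence of Theorem A.

## 4. Complements

### 4.1. The order $L^2/\gamma$ is optimal

The authors of [7] expected their upper bound to be sharp up to the logarithmic correction. Another test function confirms this when the total mass is at most $\theta e^\gamma$.

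**Proposition 2.** *Let $\chi>0$, $L\ge4$ and $\int\eta\le9\pi/8$. Suppose that $\rho_1(\cdot,0)$ vanishes on $B_{L/2}$ and has total mass $M\ge\theta$. Then*

$$
\tau\ge\frac{L^2}{32\gamma+64\log(M/\theta)} .
$$

*In particular, if also $M\le\theta e^\gamma$ and the hypotheses of Theorem 1(a) hold, then*

$$
\frac{L^2}{96\gamma}\le\tau\le\frac{16L^2}{\gamma}.
$$

*Proof.* Assume $\tau<\infty$ and use the notation of Section 2. For $0\le t\le\tau$ let

$$
\psi(z,t)=\exp\Big(-\frac{z}{4(2\tau-t)}-\frac{\gamma t}{2\tau}\Big).
$$

Since $A\le9\gamma/8$,

$$
D\psi=\Big(\frac{A-4}{4(2\tau-t)}-\frac{\gamma}{2\tau}\Big)\psi\le0 .
$$

Multiplying (3) by $\psi$ and integrating by parts therefore gives

$$
\int_0^\tau\!\!\int_0^\infty\epsilon\psi uv\,dz\,dt\le\int_0^\infty\psi(z,0)u(z,0)\,dz\le\frac M\pi\,e^{-L^2/(32\tau)} .
$$

For $z\le1\le L^2/16$ we have $\psi\ge e^{-\gamma/2-L^2/(64\tau)}$. Also $\int_0^\tau\!\int_0^1\epsilon uv\,dz\,dt\ge3\theta/8$, because $\int_1^\infty v(z,0)\,dz\le\theta/8$. Combining these bounds,

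$$
\frac{L^2}{64\tau}\le\frac\gamma2+\log\frac{8M}{3\pi\theta}\le\frac\gamma2+\log\frac M\theta. \qquad∎
$$

### 4.2. The weighted Poincaré inequality

Theorem 1.2 of [7] is no longer needed for the half-time estimate, but it is of independent interest and also has a short proof. We combine the classical vector-field proof of Hardy's inequality with the Poincaré inequality on a disc, in the spirit of the Lyapunov function method [2].

Let $r_0=1/\sqrt2$ and $w=e^H$, where $H=\gamma(-\Delta)^{-1}\mathbf 1_{B_1\setminus B_{r_0}}$. The weight $w$ is $C^1$, radial and nonincreasing. It is constant on $B_{r_0}$ and equals $|x|^{-\gamma/4}$ for $|x|\ge1$. The mean $\bar f=\int fw\big/\int w$ requires $w$ to be integrable, that is, $\gamma>8$. The statement in [7] reads $\gamma>2$, but the proof there is given for large $\gamma$.

**Theorem 3.** *Let $\gamma>8$ and $k=4/(\gamma-8)$. There is an absolute constant $C$ such that, for all $f\in C_0^\infty(\mathbb R^2)$,*

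$$
\int_{\mathbb R^2}|f-\bar f|^2w\,dx\le C(1+k)^2\int_{B_1}|\nabla f|^2w\,dx+4k^2\int_{B_1^c}|x|^2|\nabla f|^2w\,dx .
$$

For $\gamma\ge9$ we have $k\le36/\gamma$. This gives the inequality of [7], whose two coefficients are $C$ and $C/\gamma^2$.

The growth of $k^2$ as $\gamma\downarrow8$ cannot be avoided. Take $f=h(k^{-1}\log|x|)$ with a fixed nonzero $h\in C_0^\infty(1,2)$. Then the left side is $\gtrsim k$, the first integral on the right vanishes, and the second is $O(1/k)$.

*Proof.* Let $X(x)=q(|x|)\,x$, where

$$
q(r)=\frac1{r^2w(r)}\int_r^\infty s\,w(s)\,ds\quad(r\ge r_0),\qquad q(r)=q(r_0)\quad(r\le r_0).
$$

Then $q=k$ for $r\ge1$. Monotonicity of $w$ gives $0\le q\le K:=\frac12+2k$ for $r\le1$. The field $wX$ is locally Lipschitz, and

$$
\nabla\cdot(wX)=-w\ \text{ outside }B_{r_0},\qquad \nabla\cdot(wX)=2q(r_0)\,w\ \text{ in }B_{r_0}.
$$

Let $g$ be $f$ minus its average over $B_{r_0}$, and apply the divergence theorem to $g^2wX$. There is no contribution from infinity, since $g$ is bounded and $r^2w(r)\to0$. We obtain

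$$
\int g^2w-(1+2q(r_0))\int_{B_{r_0}}g^2w
=2\int g\,(X\cdot\nabla f)\,w
\le\frac12\int g^2w+2\int|X|^2|\nabla f|^2w .
$$

Hence

$$
\int g^2w\le(2+4K)\int_{B_{r_0}}g^2w+4K^2\int_{B_1}|\nabla f|^2w+4k^2\int_{B_1^c}|x|^2|\nabla f|^2w .
$$

The classical Poincaré inequality [3, §5.8] states that $\int_{B_{r_0}}g^2\le C\int_{B_{r_0}}|\nabla g|^2$ when $g$ has mean zero on $B_{r_0}$. It controls the first term on the right, since $w$ is constant on that disc. Finally, $\int|f-\bar f|^2w\le\int g^2w$, because $\bar f$ minimizes $c\mapsto\int|f-c|^2w$. ∎
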